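# Nakajima's problem for typical gauge bodies in $\mathbb R^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given an origin-symmetric convex body $K_0\subset\mathbb R^n$ of class $C^2_+$, we consider convex bodies $K$ whose width and brightness are constant multiples of those of $K_0$. For $n=3$, such a $K$ is homothetic to $K_0$. For $n\ge4$, this was known only for smooth bodies of revolution with a common axis. We prove it in every dimension for a dense $G_\delta$ set of bodies $K_0$ in the $C^2$ topology, with no symmetry or regularity assumption on $K$. This set accumulates at the Euclidean ball. The case of the ball itself remains open.

## 1. Introduction

This paper concerns the determination of a convex body $K\subset\mathbb R^n$, $n\ge3$, by the sizes of its shadows. For $u\in\mathbb S^{n-1}$, the *width* $w_K(u)$ is the length of the projection of $K$ onto $\mathbb Ru$, and the *brightness* $b_K(u)$ is the volume of its projection onto $u^\perp$. By a *gauge* we mean an origin-symmetric convex body $K_0$ of class $C^2_+$, that is, with $C^2$ boundary and positive Gauss curvature. We study the conditions
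$$
w_K=\alpha\,w_{K_0},\qquad b_K=\beta\,b_{K_0},\tag{1.1}
$$
where $\alpha,\beta>0$ are constants. A gauge will be called *rigid* if every convex body satisfying (1.1) is homothetic to it. *Nakajima's problem*, in its relative form, asks whether gauges are rigid. The following is known.

- If $n=3$, every gauge is rigid. For smooth $K$ this is due to Nakajima [Nak] when $K_0$ is a ball, and to Chakerian [Cha] in general. Howard [How] removed the smoothness assumption on $K$.
- If $n\ge4$, $K$ has a $C^2$ support function, and $K,K_0$ are bodies of revolution with a common axis, then (1.1) implies homothety. This is due to Howard and Hug [HH1].

More generally, following Goodey, Schneider and Weil [GSW], one may prescribe up to constant factors the volumes of the projections of two dimensions $i<j$. Howard and Hug [HH1] proved homothety, for $K$ with $C^2$ support function, for all pairs $(i,j)$ except $(1,n-1)$ and $(n-2,n-1)$. In [HH2, Hug] this was extended to nonsmooth bodies for most pairs with $j\le n-2$. Conditions (1.1) are the exceptional pair $(1,n-1)$, whose Euclidean case is singled out in [HH1] as the most interesting open problem of the subject. To our knowledge, not one rigid gauge was known in any dimension $n\ge4$.

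Our aim is to solve the problem for typical gauges. We identify a gauge with its support function. The set $\mathcal G$ of gauges is then an open subset of the Banach space of even $C^2$ functions on $\mathbb S^{n-1}$, and so it is a Baire space. The main result, Theorem 4.2, is the following:

> *For every $n\ge3$, the rigid gauges contain a dense $G_\delta$ subset of $\mathcal G$.*

In particular, there are rigid gauges arbitrarily $C^2$-close to the Euclidean ball. We do not decide whether the ball itself is rigid.

Neither half of (1.1) suffices for any gauge. Adding a small smooth odd function to the support function does not change the width, and only parallelotopes are determined by their brightness [GV]. This separates our theorem from the category results in the Hausdorff metric, where a typical symmetric body is already determined by its width [Sch]; see also [Bau].

The difficulty is that (1.1) is a single fully nonlinear PDE without a fixed type. For $n=3$, the classical proof evaluates this equation at an umbilic point, but in higher dimensions such points need not exist. We use instead the stability of the equation under rapid oscillations of the gauge. If all gauges in an open set carried nontrivial solutions, one could select solutions on which a certain function of the curvatures nearly reaches an extremal value. The oscillations then force algebraic relations that cannot hold.

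The idea of making the data oscillate where a solution is nearly extremal goes back to the work of Burago and Kleiner [BK] and McMullen [McM] on prescribed Jacobians; generic versions appear in [Vie, DKK]. The underlying linear phenomenon is Ornstein's non-inequality [Orn]. Here the data must themselves be Hessians, and the equation has degenerate states at which a first-order argument gives nothing. The function built in Section 3 is designed to overcome this.

The paper is arranged as follows. In Section 2 we reduce (1.1) to a PDE, describe its linearization, and record a compactness property of its solutions. In Section 3 we construct the function mentioned above and show that it has no weak maxima. In Section 4.1 we prove that the PDE has no solutions for typical data, even locally. In Section 4.2 we deduce Theorem 4.2, together with an approximate version for an open dense set of gauges.

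## 2. The differential equation

Throughout, $d=n-1\ge2$ and $\Omega$ is the closed unit ball of $\mathbb R^d$. Matrices carry the Frobenius norm. For symmetric $d\times d$ matrices $R,S$ and $\beta\in\mathbb R$, we set
$$
F(R,S,\beta)=\det(R+S)+\det(R-S)-2\beta\det R .
$$
The symbol $DF$ will denote the derivative with respect to $(R,S)$.

**Definition 2.1.** A pair $(R,S)$ is a *$\beta$-state* if $R>0$, $-R\le S\le R$ and $F(R,S,\beta)=0$. Let $\mathcal C$ be the set of $H\in C^2(\Omega)$ with $D^2H>0$. A *solution for* $H\in\mathcal C$ is a pair $(P,\beta)$, with $P\in C^{1,1}(\Omega)$, such that $(D^2H,D^2P)$ is a $\beta$-state almost everywhere.

Every state satisfies $|S|\le|R|$, because $\operatorname{tr}\big((R-S)(R+S)\big)\ge0$.

### 2.1. Reduction to a PDE

The next lemma is the standard reduction of [How, HH2], written in an affine chart. We use two known facts.

- Proportional brightness, $b_K=\beta b_{K_0}$, implies the identity of surface area measures $S_d(K,\cdot)+S_d(-K,\cdot)=2\beta S_d(K_0,\cdot)$; see [Gar, Thm. 3.3.2].
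- For any convex body $M$, the Radon–Nikodym derivative of $S_d(M,\cdot)$ is almost everywhere the product of the principal radii of curvature; see [HH2, Sect. 2]. In the direction of $(x,1)$, this product equals $(1+|x|^2)^{(n+1)/2}\det D_x^2\,h_M(x,1)$, where $h_M$ is the 1-homogeneous support function.

**Lemma 2.2.** *Let $K_0$ be a gauge and $H(x)=h_{K_0}(x,1)$. If $K_0$ is not rigid, there is a solution $(P,\beta)$ for $H$ with $0<\beta<1$.*

**Proof.** Let $K$ satisfy (1.1) without being homothetic to $K_0$. After a dilation, $\alpha=1$, that is, $K+(-K)=2K_0$. The Brunn–Minkowski inequality in $u^\perp$ gives $\beta\le1$.

If $\beta=1$, its equality case shows that each hyperplane projection of $K$ is a translate of the corresponding projection of $K_0$. So $h_K-h_{K_0}$ is linear on every hyperplane through the origin. As $n\ge3$, any two vectors lie in such a hyperplane. Hence $h_K-h_{K_0}$ is linear and $K$ is a translate of $K_0$, a contradiction. Thus $\beta<1$.

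Put $P(x)=h_K(x,1)-H(x)$. The functions $H+P=h_K(\cdot,1)$ and $H-P=h_{-K}(\cdot,1)$ are convex. So $-D^2H\le D^2P\le D^2H$ as distributions, and $P\in C^{1,1}(\Omega)$. The two facts above give $F(D^2H,D^2P,\beta)=0$ almost everywhere. ∎

### 2.2. The local character of the PDE

From now on we fix a compact interval $I\subset(0,1)$. Given $R>0$ and a symmetric $S$, let $s=(s_1,\dots,s_d)$ be the eigenvalues of
$$
Y=R^{-1/2}SR^{-1/2}.
$$
Then $(R,S)$ is a $\beta$-state exactly when
$$
s\in[-1,1]^d,\qquad \prod_i(1+s_i)+\prod_i(1-s_i)=2\beta.\tag{2.1}
$$
For $\xi\in\mathbb R^d$, we write $\zeta=R^{-1/2}\xi$, with coordinates $\zeta_i$ in an orthonormal eigenbasis of $Y$. We also put
$$
A_i=\prod_{j\ne i}(1+s_j),\qquad B_i=\prod_{j\ne i}(1-s_j),\qquad t_i=A_i-B_i.
$$
By (2.1), $A_i+B_i-2\beta=-s_it_i$. So the derivatives of $F$ at a state along rank-one matrices are the quadratic forms
$$
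\begin{aligned}
T(\xi)&:=\partial_SF[\xi\otimes\xi]=\det R\,\sum_i t_i\zeta_i^2,\\
U(\xi)&:=\partial_RF[\xi\otimes\xi]=-\det R\,\sum_i s_it_i\zeta_i^2 .
\end{aligned}\tag{2.2}
$$
The form $T$ is the symbol of the equation for $P$. It may be definite, indefinite or degenerate. We only need the following properties.

**Lemma 2.3.** *There are constants $c_0>0$ and $\kappa_0\in(0,1)$ such that the following holds at every $\beta$-state with $\beta\in I$.*

1. *$\max_i s_i-\min_i s_i\ge c_0$.*
2. *The vector $t=(t_1,\dots,t_d)$ is not a real multiple of any vector in $[1-\kappa_0,1+\kappa_0]^d$. In particular, $t\neq0$.*
3. *If $U=-\sigma T$ for some $\sigma\in\mathbb R$, then the $s_i$ take exactly two values, $\sigma$ and $\theta$, and $\theta$ has multiplicity at least two.*

**Proof.** For $i\ne j$, let $A_{ij}$ and $B_{ij}$ be the products of the factors $1+s_l$ and $1-s_l$, respectively, over $l\ne i,j$. Then
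$$
t_i-t_j=(s_j-s_i)(A_{ij}+B_{ij}),
$$
and (2.1) gives $4(A_{ij}+B_{ij})\ge2\beta>0$. Hence
$$
t_i=t_j\iff s_i=s_j.\tag{2.3}
$$
The $s_i$ cannot all be equal, since $(1+r)^d+(1-r)^d\ge2>2\beta$ for $|r|\le1$. By (2.3), $t$ never lies on the line $\mathbb R(1,\dots,1)$. The pairs $(s,\beta)$ satisfying (2.1) with $\beta\in I$ form a compact set, and Items 1 and 2 follow.

Now suppose $U=-\sigma T$. By (2.2), $(s_i-\sigma)t_i=0$ for all $i$. Since $t\ne0$, some $s_i$ equals $\sigma$, so $|\sigma|\le1$. The set $J=\{i:s_i\ne\sigma\}$ is nonempty by Item 1. On $J$ we have $t_i=0$, so by (2.3) the $s_i$ with $i\in J$ have a common value $\theta$.

If $J=\{i\}$, then $0=t_i=(1+\sigma)^{d-1}-(1-\sigma)^{d-1}$, and so $\sigma=0$. But then (2.1) gives $\beta=1$. Therefore $J$ has at least two elements. ∎

We call the states in Item 3 *degenerate*. They do occur: for $d=3$ and $0<\theta<1$, take $s=(\theta,\theta,-\theta)$ and $\beta=1-\theta^2$.

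### 2.3. Limits of solutions

We use the weak continuity of Jacobians [Dac, Thm. 8.20]: if uniformly Lipschitz maps $f_N:\Omega\to\mathbb R^d$ converge uniformly to $f$, then $\det Df_N\to\det Df$ weakly$^*$ in $L^\infty$.

**Lemma 2.4.** *Let $H_N,H\in\mathcal C$, with $H_N\to H$ in $C^1(\Omega)$ and $D^2H_N$ uniformly bounded. Let $(P_N,\beta_N)$ be solutions for $H_N$ with $\beta_N\in I$. After subtracting affine functions from the $P_N$ and passing to a subsequence, we have*
$$
\beta_N\to\beta\in I,\qquad P_N\to P\ \text{in } C^1(\Omega),\qquad D^2P_N\to D^2P\ \text{weakly}^*\text{ in }L^\infty,
$$
*and $(P,\beta)$ is a solution for $H$.*

**Proof.** Since $|D^2P_N|\le|D^2H_N|$, the convergences follow from the Arzelà–Ascoli theorem. The functions $H\pm P$ are convex, being limits of convex functions. The equation passes to the limit by the weak continuity of Jacobians, applied to $\nabla H_N$ and $\nabla(H_N\pm P_N)$. ∎

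## 3. A function without weak maxima

Let $\kappa=\kappa_0/(d+1)$. For a parameter $\delta\in(0,1]$, set $\varphi(r)=\sqrt{r^2+\delta^2}$ and
$$
g(s)=\sum_is_i+\kappa\sum_is_i^2+\frac\kappa2\sum_{i,j}\varphi(s_i-s_j).
$$
The three terms have different roles. The first keeps the gradient of $g$ away from the direction of $t$. The second gives uniform convexity. The third makes the Hessian large at degenerate states.

For $R>0$ and symmetric $S$, we define
$$
G(R,S)=g(s)=\operatorname{tr}Y+\kappa\operatorname{tr}Y^2+\frac\kappa2\operatorname{tr}\varphi(Y\otimes\mathrm{Id}-\mathrm{Id}\otimes Y).
$$
This function has the following properties.

1. $G$ is smooth. For fixed $R$, the matrix $Y$ is linear in $S$, and $M\mapsto\operatorname{tr}\varphi(M)$ is convex on symmetric matrices. Hence
$$
\partial_S^2G[\dot S,\dot S]\ge2\kappa\,|R^{-1/2}\dot SR^{-1/2}|^2.\tag{3.1}
$$
2. On states, $|G|\le m:=4d^2$, whatever the value of $\delta$.
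3. We have $\partial_ig=1+2\kappa s_i+\kappa\sum_{j\neq i}\varphi'(s_i-s_j)$ and $|\varphi'|\le1$. So, on states,
$$
\partial_SG[\xi\otimes\xi]=\sum_i\partial_ig(s)\,\zeta_i^2,\qquad |\partial_ig(s)-1|\le\kappa_0.\tag{3.2}
$$

We also fix a finite set $\Xi\subset\mathbb R^d$ of unit vectors whose evaluation functionals form a basis of the dual of the space of quartic forms. Thus a quartic form that vanishes on $\Xi$ is zero, $\Xi$ spans $\mathbb R^d$, and no two elements of $\Xi$ are opposite.

Given $L>0$ and a matrix $R_0$, let
$$
\Phi(R,S)=G(R,S)-L|R-R_0|^2.\tag{3.3}
$$

**Definition 3.1.** A $\beta$-state is a *weak maximum* of $\Phi$ if there are real numbers $\lambda_\xi$, $\xi\in\Xi$, such that the vectors $z_\xi=(\xi\otimes\xi,\ \lambda_\xi\,\xi\otimes\xi)$ satisfy, at that state,
$$
DF[z_\xi]=D\Phi[z_\xi]=0\quad\text{for all }\xi\in\Xi,\qquad\sum_{\xi\in\Xi}D^2\Phi[z_\xi,z_\xi]\le0.\tag{3.4}
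$$

**Theorem 3.2.** *Let $\mathcal R$ be a compact set of positive definite matrices and let $L>0$. If $\delta$ is small enough, then, for every $R_0$, no $\beta$-state $(R,S)$ with $R\in\mathcal R$ and $\beta\in I$ is a weak maximum of $\Phi$.*

**Proof.** Suppose that (3.4) holds at such a state. We first show that the state is degenerate. Consider the quadratic forms
$$
\Phi_R(\xi)=\partial_R\Phi[\xi\otimes\xi],\qquad\Phi_S(\xi)=\partial_S\Phi[\xi\otimes\xi].
$$
For $\xi\in\Xi$, we have $U(\xi)+\lambda_\xi T(\xi)=0$ and $\Phi_R(\xi)+\lambda_\xi\Phi_S(\xi)=0$. So the quartic form $\Phi_RT-\Phi_SU$ vanishes on $\Xi$, and therefore
$$
\Phi_R\,T=\Phi_S\,U\quad\text{in }\mathbb R[\xi_1,\dots,\xi_d].
$$
By (3.2), $\Phi_S$ is positive definite. As $d\ge2$, it is irreducible over $\mathbb R$, so it divides $T$ or $\Phi_R$. It does not divide $T$, by (2.2), (3.2) and Item 2 of Lemma 2.3. Hence $\Phi_R=-\sigma\Phi_S$ for some $\sigma\in\mathbb R$. It follows that
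$$
U=-\sigma T,\qquad\lambda_\xi=\sigma\quad\text{for all }\xi\in\Xi.
$$
By Lemma 2.3,
$$
Y-\sigma\,\mathrm{Id}=(\theta-\sigma)\Pi,\qquad c_0\le|\theta-\sigma|\le2,
$$
where $\Pi$ is an orthogonal projection of rank at least two.

Next we compute the second derivative of $\Phi$ along the line
$$
(R_\tau,S_\tau)=(R,S)+\tau z_\xi.
$$
Since $S_\tau-\sigma R_\tau=S-\sigma R$, the matrix $R_\tau^{-1}S_\tau-\sigma\,\mathrm{Id}$ is similar to $(\theta-\sigma)(\mathrm{Id}+\tau\,\zeta\otimes\zeta)^{-1}\Pi$. So it has the same eigenvalues as
$$
(\theta-\sigma)\,\Pi(\mathrm{Id}+\tau\,\zeta\otimes\zeta)^{-1}\Pi=(\theta-\sigma)\left(\Pi-\frac{\tau}{1+\tau|\zeta|^2}\,\Pi\zeta\otimes\Pi\zeta\right).
$$
Thus only one eigenvalue moves along this line. Calling it $s_1$, we have
$$
s_1(\tau)=\theta-(\theta-\sigma)\frac{\tau|\Pi\zeta|^2}{1+\tau|\zeta|^2},
$$
and so $|s_1'(0)|\ge c_0|\Pi\zeta|^2$ and $|s_1''(0)|\le4|\zeta|^4$.

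At least one other eigenvalue equals $\theta$. Hence $\partial_1^2g(s)\ge\kappa\varphi''(0)=\kappa/\delta$, while $|\partial_1g(s)|\le2$ by (3.2). We obtain
$$
D^2\Phi[z_\xi,z_\xi]=\partial_1^2g\cdot s_1'(0)^2+\partial_1g\cdot s_1''(0)-2L\ \ge\ \frac{\kappa c_0^2}{\delta}|\Pi\zeta|^4-8|\zeta|^4-2L.
$$
Since $\Xi$ spans $\mathbb R^d$, the sum $\sum_{\xi\in\Xi}|\Pi R^{-1/2}\xi|^4$ is positive. By compactness, it has a positive lower bound valid for all $R\in\mathcal R$ and all nonzero orthogonal projections $\Pi$. Moreover, $|\zeta|$ is bounded in terms of $\mathcal R$. So the sum in (3.4) is positive once $\delta$ is smaller than a constant depending only on $I,\Xi,\mathcal R$ and $L$. This is a contradiction. ∎

## 4. Typical gauges

### 4.1. The local problem

Let $\mathcal N_I$ be the set of $H\in\mathcal C$ that have a solution $(P,\beta)$ with $\beta\in I$.

**Theorem 4.1.** *For every compact interval $I\subset(0,1)$, the set $\mathcal N_I$ is closed and nowhere dense in $\mathcal C$, with the $C^2$ topology.*

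**Proof.** The set is closed by Lemma 2.4. Suppose that it has an interior point $H_0$, and write $R_0(x)=D^2H_0(x)$. Choose $\eta>0$ so small that
$$
\mathcal U=\Big\{H\in C^2(\Omega):\ \|H-H_0\|_{C^1}<\eta,\ \ \max_\Omega|D^2H-R_0|<3\eta\Big\}\subset\mathcal N_I.
$$
We may also assume that the closed $4\eta$-neighborhood $\mathcal R$ of the convex hull of $R_0(\Omega)$ consists of positive definite matrices.

Set $L=(2m+1)/\eta^2$, and fix $\delta$ as in Theorem 3.2 for $\mathcal R$ and $L$. Let $\Phi_x$ be the function (3.3) with $R_0=R_0(x)$. We work in the compact convex set
$$
\mathcal K=\Big\{(R,S):\ R\in\mathcal R,\ \ |S|\le1+\max_{R'\in\mathcal R}|R'|\Big\}.
$$
Below, $c$ and $C$ denote positive constants that depend only on the objects fixed so far.

The derivatives of $\Phi_x$ of order at most three are bounded on $\mathcal K$, uniformly in $x$. By (3.1) and Young's inequality, the Hessian of $\Phi_x$ in the direction $(\dot R,\dot S)$ is at least $2c|\dot S|^2-2C|\dot R|^2$. So, for $z=(R,S)$ and $z'=(R',S')$ in $\mathcal K$,
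$$
\Phi_x(z')\ge\Phi_x(z)+D\Phi_x(z)[z'-z]+c|S'-S|^2-C|R'-R|^2.\tag{4.1}
$$

For $H\in\mathcal U$, define
$$
V(H)=\inf_{(P,\beta)}\ \operatorname*{ess\,sup}_{x\in\Omega}\ \Phi_x\big(D^2H(x),D^2P(x)\big),
$$
where the infimum runs over the solutions for $H$ with $\beta\in I$. Let $V_*=\sup_{\mathcal U}V$. We have $V\le m$ and $V(H_0)\ge-m$, so $|V_*|\le m$.

**Claim 1.** *For every small $\varepsilon>0$ there are $x\in\Omega$, $\beta\in I$, a $\beta$-state in $\mathcal K$, and numbers $|\lambda_\xi|\le C$ such that, at that state,*
$$
|DF[z_\xi]|+|D\Phi_x[z_\xi]|\le C\varepsilon\quad\text{for all }\xi\in\Xi,\qquad\sum_{\xi\in\Xi}D^2\Phi_x[z_\xi,z_\xi]\le C\varepsilon.
$$

**Proof of the Claim.** We assume $\varepsilon<1$ and $\varepsilon\cdot\#\Xi<\eta$. Pick $H\in\mathcal U$ with $V(H)>V_*-\varepsilon^3$, and write $R=D^2H$. Let $\chi$ be a smooth function with values in $[0,1]$, equal to $1$ where $|R-R_0|\le\eta$ and to $0$ where $|R-R_0|\ge2\eta$. For $N\in\mathbb N$, set
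$$
\omega_\xi^N(x)=\cos(N\xi\cdot x),\qquad H_N=H-\frac{\varepsilon}{N^2}\,\chi\sum_{\xi\in\Xi}\omega_\xi^N .
$$
Then $H_N\to H$ in $C^1$, and
$$
R_N:=D^2H_N=R+\varepsilon\chi\sum_{\xi\in\Xi}\omega_\xi^N\,\xi\otimes\xi+o(1),\tag{4.2}
$$
where $o(1)$ tends to zero uniformly as $N\to\infty$, with $\varepsilon$ fixed. By the choice of $\chi$, we have $H_N\in\mathcal U$ for large $N$. So there are solutions $(P_N,\beta_N)$ for $H_N$, with $\beta_N\in I$, such that $z_N=(R_N,S_N):=(D^2H_N,D^2P_N)$ satisfies
$$
\Phi_x(z_N(x))\le V_*+\varepsilon^3\quad\text{almost everywhere.}
$$

By Lemma 2.4, we may assume that these solutions converge to a solution $(P,\beta)$ for $H$. Write $z=(R,S)=(D^2H,D^2P)$. Since $V(H)>V_*-\varepsilon^3$, the set
$$
E=\{x\in\Omega:\ \Phi_x(z(x))>V_*-\varepsilon^3\}
$$
has positive measure. Almost everywhere on $E$, we have $L|R-R_0|^2<m-V_*+\varepsilon^3\le2m+1$, so $\chi=1$. We also have
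$$
\Phi_x(z_N)-\Phi_x(z)\le2\varepsilon^3\quad\text{almost everywhere on }E.\tag{4.3}
$$

For a bounded sequence $f_N$ in $L^\infty$, we write $\langle f_N\rangle$ for its weak$^*$ limit. Only finitely many sequences occur below, and we pass to a subsequence along which all their limits exist. The bracket is linear, preserves inequalities, commutes with multiplication by a fixed bounded function, and satisfies $\langle|f_N|\rangle^2\le\langle|f_N|^2\rangle$. With $\Delta_N=z_N-z$, we have $\langle\Delta_N\rangle=0$. By the Riemann–Lebesgue lemma,
$$
\langle\omega^N_\xi\rangle=0,\qquad\langle(\omega^N_\xi)^2\rangle=\tfrac12,\qquad\langle\omega^N_\xi\omega^N_{\xi'}\rangle=0\quad(\xi\ne\xi').
$$
All the relations that follow hold almost everywhere on $E$.

*The oscillation of the solutions is of order $\varepsilon$.* Let $\ell_N=D\Phi_x(z)[\Delta_N]$, so that $\langle\ell_N\rangle=0$. By (4.1), (4.2) and (4.3), for large $N$,
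$$
\ell_N+c|S_N-S|^2\le C\varepsilon^2 .
$$
Taking limits and using (4.2) again, we get
$$
\langle|\Delta_N|^2\rangle\le C\varepsilon^2.\tag{4.4}
$$
Taking limits in $(C\varepsilon^2-\ell_N)(1\pm\omega_\xi^N)\ge0$, we also get
$$
|\langle\ell_N\,\omega_\xi^N\rangle|\le C\varepsilon^2.\tag{4.5}
$$

*The response to each wave has rank one.* If $v\perp\xi$, then $\partial_v\omega^N_\xi=0$. Hence
$$
\omega_\xi^N\,(S_N-S)v=\partial_v\big(\omega_\xi^N\,\nabla(P_N-P)\big).
$$
The right-hand side tends to zero as a distribution, because $P_N\to P$ in $C^1$. So the symmetric matrix $\langle\omega_\xi^N(S_N-S)\rangle$ annihilates $\xi^\perp$, and it is a multiple of $\xi\otimes\xi$. Together with (4.2), this gives
$$
\langle\omega_\xi^N\Delta_N\rangle=\frac\varepsilon2\,z_\xi,\qquad z_\xi=(\xi\otimes\xi,\ \lambda_\xi(x)\,\xi\otimes\xi),\tag{4.6}
$$
for measurable functions $\lambda_\xi$. By (4.4), $|\lambda_\xi|\le C$.

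*The first-order conditions.* From (4.5) and (4.6), we get $|D\Phi_x(z)[z_\xi]|\le C\varepsilon$. Since $F(z_N,\beta_N)=F(z,\beta)=0$ and $F$ is a polynomial,
$$
|DF(z,\beta)[\Delta_N]|\le C|\Delta_N|^2+C|\beta_N-\beta|.
$$
Multiplying by $\omega_\xi^N$ and using (4.4) and (4.6), we get $|DF(z,\beta)[z_\xi]|\le C\varepsilon$.

*The second-order condition.* Put
$$
W_N=\sum_{\xi\in\Xi}\omega_\xi^Nz_\xi,\qquad\tilde z_N=z+\varepsilon W_N,\qquad r_N=z_N-\tilde z_N .
$$
For small $\varepsilon$, we have $\tilde z_N\in\mathcal K$. By (4.4) and (4.6),
$$
\langle r_N\rangle=0,\qquad\langle\omega_\xi^Nr_N\rangle=0,\qquad\langle|r_N|\rangle\le C\varepsilon.\tag{4.7}
$$
By (4.2), the $R$-component of $r_N$ tends to zero uniformly. So (4.1), with base point $\tilde z_N$, gives
$$
\Phi_x(z_N)\ge\Phi_x(\tilde z_N)+D\Phi_x(\tilde z_N)[r_N]-o(1).\tag{4.8}
$$
We expand both terms on the right around $z$. For the first one,
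$$
\langle\Phi_x(\tilde z_N)\rangle=\Phi_x(z)+\frac{\varepsilon^2}4\sum_{\xi\in\Xi}D^2\Phi_x(z)[z_\xi,z_\xi]+O(\varepsilon^3).
$$
For the second one,
$$
D\Phi_x(\tilde z_N)[r_N]=D\Phi_x(z)[r_N]+\varepsilon D^2\Phi_x(z)[W_N,r_N]+O(\varepsilon^2|r_N|),
$$
and by (4.7) its weak$^*$ limit is $O(\varepsilon^3)$. Combining these expansions with (4.3) and (4.8), we conclude that
$$
\sum_{\xi\in\Xi}D^2\Phi_x(z)[z_\xi,z_\xi]\le C\varepsilon .
$$
Since $E$ has positive measure, there is a point $x\in E$ at which $z(x)$ is a $\beta$-state and all these estimates hold. This proves the Claim. ∎

Now let $\varepsilon\to0$ in Claim 1. Along a subsequence, the points $x$, the numbers $\beta$ and $\lambda_\xi$, and the states all converge. The limit is a $\beta$-state with $R\in\mathcal R$ and $\beta\in I$, and it is a weak maximum of some $\Phi_x$. This contradicts Theorem 3.2. ∎

### 4.2. The global problem

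We can now prove the main result.

**Theorem 4.2.** *Let $n\ge3$. There is a dense $G_\delta$ subset $\mathcal G_*$ of $\mathcal G$ with the following property. If $K_0\in\mathcal G_*$ and $K\subset\mathbb R^n$ is any convex body whose width and brightness are constant multiples of those of $K_0$, then $K$ is homothetic to $K_0$.*

**Proof.** Extend functions on $\mathbb S^{n-1}$ to positively 1-homogeneous functions on $\mathbb R^n$. Consider the bounded linear map
$$
\pi:C^2_{\mathrm{even}}(\mathbb S^{n-1})\to C^2(\Omega),\qquad(\pi h)(x)=h(x,1).
$$
This map is onto. Indeed, any $H\in C^2(\Omega)$ has a compactly supported $C^2$ extension to $\mathbb R^d$. The function $h(x,y)=|y|\,H(x/y)$ vanishes near the equator $y=0$, so it defines an even $C^2$ function on the sphere, and $\pi h=H$. By the open mapping theorem, $\pi$ is open. Moreover, $\pi(\mathcal G)\subset\mathcal C$.

Let $I_j=[1/j,1-1/j]$ for $j\ge3$. By Theorem 4.1, each set $\mathcal G\cap\pi^{-1}(\mathcal N_{I_j})$ is closed in $\mathcal G$ and has empty interior. By Baire's theorem,
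$$
\mathcal G_*=\mathcal G\setminus\bigcup_{j\ge3}\pi^{-1}(\mathcal N_{I_j})
$$
is a dense $G_\delta$ subset of $\mathcal G$. By Lemma 2.2, every gauge in $\mathcal G_*$ is rigid. ∎

The next consequence applies to an open dense set of gauges, and hence to a dense set of real analytic ones.

**Corollary 4.3.** *For every $\varepsilon>0$ there is an open dense set of gauges $K_0\in\mathcal G$ with the following property. Every convex body satisfying (1.1) with $\alpha=1$ lies at Hausdorff distance less than $\varepsilon$ from a translate of $K_0$.*

**Proof.** Let $\mathcal A$ be the set of gauges without this property. It is disjoint from the dense set $\mathcal G_*$, so it suffices to show that it is closed.

Let $K_{0,j}\in\mathcal A$ converge to $K_0\in\mathcal G$, and let $K_j$ be bodies for which the property fails. We translate $K_j$ so that it contains the origin. Then $K_j\subset K_j-K_j=2K_{0,j}$, so a subsequence converges to a compact convex set $K$ with $K-K=2K_0$. In particular, $K$ has interior points. By the continuity of the brightness, $K$ satisfies (1.1) with $\alpha=1$. Its distance to every translate of $K_0$ is at least $\varepsilon$. Hence $K_0\in\mathcal A$. ∎

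**Observation 1.** The perturbations (4.2) are small in $C^2$ but not in $C^{2,\gamma}$ for any $\gamma>0$. So the proof does not give exact rigidity for a generic gauge in a finer topology, nor for a prescribed gauge such as the ball. It does show that the gauges admitting a counterexample, if there are any, form a meager subset of the class $C^2_+$ considered in [Cha, HH1].
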